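\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\DeclareMathOperator{\supp}{supp}

\title{On the converse of Pitman's $2M-X$ theorem\\ for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Consider an arbitrary real L\'evy process $X$ with running maximum $M$, and a constant $c\notin\{0,1\}$. We determine when $cM-X$ is a Markov process. Monotone processes aside, this happens in exactly two situations. In the first, $c=2$ and $X$ is a Brownian motion with drift or a nearest-neighbour walk, as in Pitman's theorem. In the second, the single number $cM(t)-X(t)$ determines both $M(t)$ and $X(t)$. We characterize the second situation through the one-dimensional distributions of $X$. It does occur, even for $c=2$, but only if these distributions are singular. The proof uses a Lindley-type recursion over an exponential horizon and the insertion of independent Wiener--Hopf pieces at the time of the maximum. No moment or regularity conditions are imposed.
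\end{abstract}

\bigskip
\noindent {\bf AMS Subject Classification (MSC2020):} Primary 60G51, 60J25; Secondary 60G50, 60J65.

\section{Introduction}
\label{sec:intro}
Consider a real L\'evy process $X\equiv\{X(t),\,t\ge0\}$ started at zero, with running maximum $M(t):=\sup_{s\le t}X(s)$ and drawdown $W(t):=M(t)-X(t)$. For a real number $c$ we are interested in the process
\begin{equation}
R(t):=c\,M(t)-X(t)=a\,M(t)+W(t),\qquad a:=c-1.
\end{equation}
For $c=0$ this is a L\'evy process, and for $c=1$ it is the workload of a L\'evy-driven queue, so in both cases it is Markov. For any other $c$, the evolution of $R$ depends on how its value is divided between $aM$ and $W$, and there is no evident reason for a Markov property. The following result is due to Pitman \cite{pitman} in the driftless case and to Rogers and Pitman \cite{rp} in general.

\begin{Theorem}\label{thm:pitman}
If $X$ is a Brownian motion with drift and $c=2$, then $R$ is a Markov process. Moreover, for every $t\ge0$,
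\begin{equation}\label{eq:filter}
\Pb\big(M(t)\in\cdot\,\big|\,R(s),\,s\le t\big)=\Pb\big(M(t)\in\cdot\,\big|\,R(t)\big).
\end{equation}
\end{Theorem}

Theorem~\ref{thm:pitman} is closely tied to output theorems for queues \cite{oy}, and it is the rank one case of the path representation of Brownian motion in a Weyl chamber \cite{bbo}. It also holds for nearest-neighbour walks; see \cite{pitman,mt,hmo,bw}. One would therefore like to know which processes have this `$2M-X$ property'.

\smallskip

For diffusions the problem was solved by Rogers \cite{rogers}. Matsumoto and Ogura \cite{mo} showed that, for Brownian motion with drift, $c=0,1,2$ are the only values for which $R$ is Markov. For spectrally positive L\'evy processes, Bertoin \cite{b92} obtained an extension of Theorem~\ref{thm:pitman} in which the transformation is modified at the jumps. In a discrete-time version of the exponential analogue \cite{my} of Theorem~\ref{thm:pitman}, Herent \cite{herent} identified the step distributions for which the Rogers--Pitman criterion holds. To our knowledge, however, the counterpart of Rogers' classification for L\'evy processes has remained open. We address the following questions.
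\begin{enumerate}
\item Which L\'evy processes have the $2M-X$ property?
\item Once jumps are allowed, can $R$ be Markov for other values of $c$?
\item The usual proofs of the Markov property go through \eqref{eq:filter}. Can $R$ be Markov while \eqref{eq:filter} fails?
\end{enumerate}

We use the weakest form of the Markov property: $R$ is called \emph{Markov} if, for all $s,t\ge0$, the conditional law of $R(t+s)$ given $\{R(u),\,u\le t\}$ depends on $R(t)$ only. Time-homogeneity is not required. We call $X$ \emph{monotone} if $X$ or $-X$ is a subordinator, and a \emph{nearest-neighbour walk} if it is compound Poisson with jumps in $\{-b,b\}$ for some $b>0$. Our main result answers Questions 1 and 2.

\begin{Theorem}\label{thm:main}
Let $X$ be any real L\'evy process and let $c\notin\{0,1\}$. Then $cM-X$ is Markov if and only if at least one of the following holds:
\begin{enumerate}
\item[\rm(i)] $X$ is monotone;
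\item[\rm(ii)] $c=2$, and $X$ is a Brownian motion with drift or a nearest-neighbour walk;
\item[\rm(iii)] there is a Borel function $g$ such that, almost surely,
\begin{equation}\label{eq:decode}
X(T)=g\big(T+T',\,(c-1)X(T)-X'(T')\big),
\end{equation}
where $T$ is exponential with mean $1$ and independent of $X$, and $(X',T')$ is an independent copy of $(X,T)$.
\end{enumerate}
In cases {\rm(i)} and {\rm(iii)}, $M(t)$ is a function of $R(t)$ for every $t\ge0$.
\end{Theorem}

Thus the classical examples are the only ones in which $R$ is Markov while carrying less information than the pair $(M,X)$. Condition (iii) does not involve the maximum. It fails as soon as some $X(t)$ has an absolutely continuous component, and for $c=2$ it also fails if the L\'evy measure has an atom. It cannot be omitted, though: we construct a compound Poisson process with two-sided, continuously distributed jumps for which $2M-X$ is Markov.

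\smallskip

The proof is spread over four sections. Section~\ref{sec:filter} shows that the Markov property forces \eqref{eq:filter}, which answers Question 3 in the negative. Section~\ref{sec:split} splits the path at its maximum and explains how independent pieces can be inserted there. In Section~\ref{sec:loss} such insertions are used to show that any loss of information leads to case (ii). Section~\ref{sec:noloss} identifies the absence of such a loss with case (iii), and completes the proof. Section~\ref{sec:special} treats special cases and random walks, and Section~\ref{sec:concl} lists some remaining problems.

\smallskip

We end the introduction with our conventions. Throughout, $c\notin\{0,1\}$, the L\'evy measure of $X$ is $\Pi$, and $T$ is as in Theorem~\ref{thm:main}. We say that $Y$ \emph{is a function of} $Z$ if $Y=f(Z)$ almost surely (a.s.) for some Borel map $f$. We write $Y\ll Z$ if the law of $Y$ is absolutely continuous with respect to that of $Z$, and $\supp Y$ for the support of the law of $Y$. Finally, $x^+:=\max(x,0)$, and $X_{[0,t]}$ is the restriction of $X$ to $[0,t]$.

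\section{A Lindley-type recursion and its implications}
\label{sec:filter}
In this section we answer Question 3. The idea is that the law of the future of $R$ reveals the law of the present drawdown.

Fix $s,t\ge0$, and put $U:=\sup_{u\le s}(X(t+u)-X(t))$ and $V:=U-(X(t+s)-X(t))$. Then
\begin{align}
M(t+s)&=M(t)+(U-W(t))^+,\nonumber\\
W(t+s)&=V+(W(t)-U)^+.\label{eq:lindley}
\end{align}
When $s$ is replaced by an independent exponential time, $U$ and $V$ become independent, by the Wiener--Hopf factorization \cite[Thm.\ VI.5]{bertoin}. This use of a Lindley-type recursion with independent Wiener--Hopf components is taken from Boxma, Kella and Mandjes \cite{bkm}; see also Doney \cite{doney}.

For a finite signed measure $\delta$ on $[0,\infty)$, define
\[
Q_s\delta:=\int\delta(\dd w)\,\Pb\big(c\,(M(s)-w)^+-X(s)\in\cdot\,\big).
\]
If $\pi$ is the conditional law of $W(t)$ given $R_{[0,t]}$, then \eqref{eq:lindley} yields
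\begin{equation}\label{eq:predict}
\Pb\big(R(t+s)-R(t)\in\cdot\,\big|\,R_{[0,t]}\big)=Q_s\pi .
\end{equation}

\begin{Lemma}\label{lem:inj}
Assume that $X$ is not monotone. If $\delta$ has bounded support and $Q_s\delta=0$ for all rational $s>0$, then $\delta=0$.
\end{Lemma}
{\it Proof.}
By right-continuity, $Q_s\delta=0$ for all $s\ge0$. Fix $\beta>0$, and let $U,V$ be the values of $M,W$ at an independent exponential time with rate $\beta$. Put
\[
\rho:=\int\delta(\dd w)\,\Pb\big(c\,(U-w)^+-U\in\cdot\,\big).
\]
As $U$ and $V$ are independent, the convolution of $\rho$ with the law of $V$ vanishes. The characteristic function of $V$ has no zeros, because $V$ is infinitely divisible. Hence $\rho=0$.

Let $\delta$ be carried by $[0,r]$. On $\{U>r\}$ we have $c(U-w)^+-U=a(U-cw/a)$, while on $\{U\le r\}$ both expressions are bounded. It follows that the signed measure $\int\delta(\dd w)\,\Pb(U-cw/a\in\cdot\,)$ has bounded support. Its Laplace transform $F$ is therefore entire. For ${\rm Re}\,\lambda\le0$ we have
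\[
F(\lambda)=\varphi(\lambda)\Delta(\lambda),\qquad \varphi(\lambda):=\E\,\ee^{\lambda U},\qquad \Delta(\lambda):=\int \ee^{-\lambda cw/a}\,\delta(\dd w).
\]
Suppose that $\delta\neq0$. Since $c\ne0$, the entire function $\Delta$ is not identically zero, and $F/\Delta$ is a meromorphic continuation of $\varphi$ to the whole plane.

Let $\psi(\lambda):=\log\E\,\ee^{\lambda X(1)}\in(-\infty,\infty]$. For $\lambda\ge0$ we have, with both sides possibly infinite,
\begin{equation}\label{eq:wh}
\varphi(\lambda)\,\E\,\ee^{-\lambda V}=\beta\int_0^\infty \ee^{-(\beta-\psi(\lambda))s}\,\dd s .
\end{equation}
Since $\Pb(X(1)>0)>0$, we have $\psi(\lambda)\to\infty$ as $\lambda\to\infty$. Thus $\theta_\beta:=\sup\{\lambda\ge0:\varphi(\lambda)<\infty\}$ is finite. By Landau's theorem \cite[Ch.\ II, Thm.\ 5b]{widder}, the abscissa of convergence of the transform of a positive measure is a singular point. So $\theta_\beta$ is a pole of $F/\Delta$. Consequently $\Delta(\theta_\beta)=0$, and $\varphi(\lambda)\to\infty$ as $\lambda\uparrow\theta_\beta$. The latter fact shows that $\theta_\beta>0$ and, by \eqref{eq:wh}, that
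\[
\lim_{\lambda\uparrow\theta_\beta}\psi(\lambda)=\beta .
\]
Hence $\beta\mapsto\theta_\beta$ is injective. But $\Delta$ does not depend on $\beta$, so it has uncountably many zeros, a contradiction.
\hfill$\Box$

\medskip

We next record a pathwise fact. Choose $s_n\le t$ with $X(s_n)\to M(t)$. Then $M(s_n)\to M(t)$ and $R(s_n)\to aM(t)$. If $a<0$, then also $R(s)\ge aM(t)$ for all $s\le t$, so that
\begin{equation}\label{eq:aneg}
aM(t)=\inf_{s\le t}R(s)\qquad(a<0).
\end{equation}

\begin{Proposition}\label{prop:filter}
If $R$ is Markov, then \eqref{eq:filter} holds for every $t\ge0$. Moreover, with $\Sigma:=(T,R(T))$,
\begin{equation}\label{eq:filterT}
\Pb\big(M(T)\in\cdot\,\big|\,R_{[0,T]}\big)=\Pb\big(M(T)\in\cdot\,\big|\,\Sigma\big).
\end{equation}
\end{Proposition}
{\it Proof.}
If $X$ is monotone, then $M=R/a$ or $M=0$, and there is nothing to prove. Otherwise fix $t$ and let $\pi$ be as in \eqref{eq:predict}. This measure has bounded support: it is carried by $[0,R(t)]$ if $a>0$, and by \eqref{eq:aneg} it is a point mass if $a<0$.

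Take two copies of $R_{[0,t]}$ that have the same terminal value and are conditionally independent given that value. Let $\pi,\pi'$ be the corresponding measures. By \eqref{eq:predict} and the Markov property, $Q_s\pi$ is a function of $R(t)$. Hence a.s.\ $Q_s(\pi-\pi')=0$ for all rational $s>0$, and Lemma~\ref{lem:inj} gives $\pi=\pi'$. As $\pi$ and $\pi'$ are conditionally i.i.d., $\pi$ is a function of $R(t)$. This is \eqref{eq:filter}, because $M(t)=(R(t)-W(t))/a$.

For Lebesgue-almost every $t$, a regular conditional law of $M(T)$ given $\Sigma$, evaluated at $(t,R(t))$, is a version of the right hand side of \eqref{eq:filter}. Integrating over $t$ gives \eqref{eq:filterT}.
\hfill$\Box$

\section{Splitting and inserting at the maximum}
\label{sec:split}
This section collects the path decompositions needed below. We assume that $X$ is not monotone.

We start with supports. The set $E:=\supp X(T)$ is closed under addition, since $X(T)+X'(T')\ll X(T)$, and it contains numbers of both signs. Hence $E=\RR$ or $E=b\ZZ$ for some $b>0$ \cite[Section V.4a]{feller}. In the second case $X$ is a compound Poisson process on $b\ZZ$. By \cite[Thm.\ VI.5]{bertoin}, $M(T)$ is infinitely divisible, without drift, and with L\'evy measure $\int_0^\infty t^{-1}\ee^{-t}\,\Pb(X(t)\in\dd x)\,\dd t$ on $(0,\infty)$. The support of such a law is the closed additive semigroup generated by $0$ and the support of the L\'evy measure. The same applies to $W(T)$ and $-X$, and therefore
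\begin{equation}\label{eq:supp}
\supp M(T)=\supp W(T)=E\cap[0,\infty).
\end{equation}

A \emph{path} is a c\`adl\`ag function $\xi$ on an interval $[0,\zeta(\xi)]$ with $\xi(0)=0$. Its terminal value is $h(\xi)$ and its running maximum is $\bar\xi$. The concatenation $\xi\circ\eta$ first follows $\xi$ and then $h(\xi)+\eta$, so that both $\zeta$ and $h$ are additive.

Let $G$ be the last time $s\le T$ at which $X(s)$ or $X(s-)$ equals $M(T)$. The reversed path $\hat X(s):=X((T-s)-)-X(T)$, $s\le T$, has the law of $-X_{[0,T]}$. Its maximum is $W(T)$, which it first attains, possibly as a left limit, at time $T-G$. Define two paths $\alpha$ and $\hat\alpha$, of durations $G$ and $T-G$, by
\begin{align*}
\alpha(s)&:=X(s)\quad(s<G), & \alpha(G)&:=M(T),\\
\hat\alpha(s)&:=\hat X(s)\quad(s<T-G), & \hat\alpha(T-G)&:=W(T).
\end{align*}
They lead from the two ends of $X_{[0,T]}$ up to its maximum. Note that
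\begin{equation}\label{eq:sigma}
M(T)=h(\alpha),\qquad \Sigma=\Sigma(\alpha,\hat\alpha):=\big(\zeta(\alpha)+\zeta(\hat\alpha),\ a\,h(\alpha)+h(\hat\alpha)\big).
\end{equation}

\begin{Lemma}\label{lem:ac}
Let $\gamma,\hat\gamma,\xi$ be copies of $\alpha,\hat\alpha,X_{[0,T]}$, each independent of $(X,T)$. Then
\begin{enumerate}
\item[\rm(a)] $\alpha$ and $\hat\alpha$ are independent;
\item[\rm(b)] $\alpha\circ\gamma\ll\alpha$ and $\hat\alpha\circ\hat\gamma\ll\hat\alpha$;
\item[\rm(c)] $\alpha\circ\xi\ll X_{[0,T]}$ and $\hat\alpha\circ(-\xi)\ll -X_{[0,T]}$.
\end{enumerate}
\end{Lemma}
{\it Proof.}
Part (a) is the splitting theorem of Greenwood and Pitman \cite{gp}; see also \cite[Lemma VI.6]{bertoin}.

Let $L$ be the continuous local time of $W$ at zero, viewed as a measure, if $0$ is regular for $[0,\infty)$. Otherwise the zeros of $W$ are isolated, and we let $L$ be their counting measure. There is a constant $k>0$ such that, for all measurable $\Phi\ge0$,
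\begin{equation}\label{eq:lastexit}
\E\,\Phi(\alpha)=k\,\E\int_{[0,\infty)}\ee^{-t}\,\Phi(X_{[0,t]})\,L(\dd t).
\end{equation}
In the irregular case this follows by decomposing according to the last zero of $W$ before $T$. In the regular case it is the compensation formula \cite[Section IV.4]{bertoin} for the excursion straddling $T$, together with the fact that the time spent by $W$ at zero is a (possibly zero) multiple of $L$.

The measure $L$ is the image of Lebesgue or counting measure under a family of stopping times at which $(X,L)$ starts afresh. So \eqref{eq:lastexit} and the strong Markov property give
\begin{align*}
\E\,\Phi(\alpha\circ\gamma)&=k^2\,\E\int_{[0,\infty)}\ee^{-t}\,\Phi(X_{[0,t]})\,L([0,t])\,L(\dd t),\\
\E\,\Phi(\alpha\circ\xi)&=k\,\E\big[\Phi(X_{[0,T]})\,L([0,T])\big].
\end{align*}
This proves (b) and (c) for $\alpha$.

If $X$ is not compound Poisson, then the time of the maximum is a.s.\ unique, and $\hat\alpha$ is the path $\alpha$ associated with $\hat X$. If $X$ is compound Poisson, then \eqref{eq:lastexit} holds for $\hat\alpha$ and $-X$, with $L$ counting time $0$ and the strict record times of $-X$. In both cases the same argument applies.
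\hfill$\Box$

\medskip

In the rest of this section $a>0$. The path of $R$ then confines $aM(T)$ to the closed set of its future minima,
\[
K:={\rm cl}\,\{J(s):0\le s\le T\},\qquad J(s):=\inf_{s\le u\le T}R(u).
\]
To describe $K$ as seen from $aM(T)$, we define, for a path $\eta$ that ends at its maximum,
\begin{align*}
B(\eta)&:={\rm cl}\,\Big\{a\,h(\eta)-\inf_{s\le u\le\zeta(\eta)}\big(c\,\bar\eta(u)-\eta(u)\big):\ 0\le s\le\zeta(\eta)\Big\},\\
\hat B(\eta)&:={\rm cl}\,\big\{h(\eta)-\bar\eta(s):\ 0\le s\le\zeta(\eta)\big\}.
\end{align*}
Both are subsets of $[0,\infty)$ that contain $0$.

\begin{Lemma}\label{lem:K}
Let $a>0$. Then
\begin{enumerate}
\item[\rm(a)] $aM(s)\in K$ for all $s\le T$;
\item[\rm(b)] $K\cap[0,aM(T)]=aM(T)-B(\alpha)$ and $K\cap(aM(T),\infty)\subset aM(T)+\hat B(\hat\alpha)$;
\item[\rm(c)] if the paths $\eta,\eta'$ both end at their maximum, then
\[
B(\eta\circ\eta')\cap[0,a\,h(\eta'))\subset B(\eta'),\qquad \hat B(\eta\circ\eta')\cap[0,h(\eta'))\subset\hat B(\eta').
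\]
\end{enumerate}
\end{Lemma}
{\it Proof.}
(a) Choose $s_n\le s$ with $X(s_n)\to M(s)$. Then $aM(s_n)\le J(s_n)\le R(s_n)$, and both bounds tend to $aM(s)$.

(b) We have $R\ge aM(T)$ on $[G,T]$, and one of $R(G-),R(G)$ equals $aM(T)$. So for $s<G$ the value $J(s)$ is the infimum of $c\bar\alpha-\alpha$ over $[s,G]$. For $s\ge G$,
\[
J(s)=aM(T)+h(\hat\alpha)-\Big(\sup_{s\le u\le T}X(u)-X(T)\Big)\ge aM(T),
\]
and the term in brackets lies in the closed range of the running maximum of $\hat\alpha$. Together with $aM(T)\in K$, this proves (b).

(c) The times $s\le\zeta(\eta)$ contribute only points $\ge a\,h(\eta')$ to the first set, and only points $\ge h(\eta')$ to the second. The later times contribute points of $B(\eta')$ and $\hat B(\eta')$, respectively.
\hfill$\Box$

\section{The case in which information is lost}
\label{sec:loss}
The aim of this section is to show that, if $R$ is Markov and $\Sigma$ does not determine $M(T)$, then we are in case (ii) of Theorem~\ref{thm:main}. Informally, suppose that two values of $aM(T)$, at distance $d$, are compatible with the same $\Sigma$. By \eqref{eq:filterT}, both must be future minima of every path of $R$ with this $\Sigma$. That remains so after an independent piece has been inserted at the maximum, so this piece can never jump over the level at distance $d$. The next lemma shows how restrictive this is.

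\begin{Lemma}\label{lem:gap}
Assume that $X$ is not monotone and $a>0$. Suppose that, for some $d>0$,
\begin{equation}\label{eq:nogap}
aM(T)-d\in K\quad\mbox{a.s.\ on }\{aM(T)>d\}.
\end{equation}
If $E=\RR$, then $X$ has no positive jumps. If $E=b\ZZ$, then all its positive jumps equal $b$.
\end{Lemma}
{\it Proof.}
For a jump time $\tau\le T$, put
\[
w:=W(\tau-),\qquad y:=X(\tau)-X(\tau-),\qquad u:=\sup_{\tau\le s\le T}X(s)-X(\tau),
\]
and suppose that
\begin{equation}\label{eq:bad}
0<d-au<ay-cw .
\end{equation}
Then $y>w$, so the jump creates a new maximum and $M(T)=M(\tau)+u$. We have $J(s)\le R(\tau-)$ for $s<\tau$, and $J(s)\ge aM(\tau)$ for $s\ge\tau$. Hence $K$ does not meet the open interval $(R(\tau-),aM(\tau))$, which has length $ay-cw$. By \eqref{eq:bad}, this interval contains $aM(T)-d=aM(\tau)-(d-au)$. So \eqref{eq:nogap} implies that a.s.\ no jump satisfies \eqref{eq:bad}.

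By the compensation formula and the lack of memory of $T$, the expected number of such jumps is the mass that
\[
\Pb(W(T)\in\dd w)\,\Pi(\dd y)\,\Pb(M(T)\in\dd u)
\]
gives to the open set defined by \eqref{eq:bad}. This set therefore misses the product of the three supports. Taking $w=0$ and using \eqref{eq:supp}, we find that there are no $y\in\supp\Pi$ and $u\in E\cap[0,\infty)$ with $0<d/a-u<y$.

If $E=\RR$, then $d/a-u$ can be made arbitrarily small, so no $y>0$ is possible. If $E=b\ZZ$, let $u$ be the largest multiple of $b$ strictly below $d/a$. Then $0<d/a-u\le b$, so $y\le b$.
\hfill$\Box$

\begin{Proposition}\label{prop:loss}
If $R$ is Markov and $M(T)$ is not a function of $\Sigma$, then $c=2$ and $X$ is a Brownian motion with drift or a nearest-neighbour walk.
\end{Proposition}
{\it Proof.}
Clearly $X$ is not monotone. By \eqref{eq:filterT},
\begin{equation}\label{eq:notpath}
M(T)\mbox{ is not a function of }R_{[0,T]}.
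\end{equation}
In view of \eqref{eq:aneg}, this implies $a>0$.

\smallskip

\emph{Step 1: the support of the conditional law.} Let $\Gamma(\Sigma)$ be the support of the conditional law of $aM(T)$ given $\Sigma$. The set $K$ is closed, is determined by $R_{[0,T]}$, and contains $aM(T)$. So \eqref{eq:filterT} gives $aM(T)\in\Gamma(\Sigma)\subset K$ a.s. By Lemma~\ref{lem:K}(b) we obtain, a.s.,
\begin{equation}\label{eq:key}
a\,h(\alpha)\ \in\ \Gamma\big(\Sigma(\alpha,\hat\alpha)\big)\ \subset\ \big(a\,h(\alpha)-B(\alpha)\big)\cup\big(a\,h(\alpha)+\hat B(\hat\alpha)\big).
\end{equation}
This is a measurable property of the pair $(\alpha,\hat\alpha)$. By Lemma~\ref{lem:ac}(a,b), the pairs $(\alpha\circ\gamma,\hat\alpha)$ and $(\alpha,\hat\alpha\circ\hat\gamma)$ a.s.\ have the same property.

\smallskip

\emph{Step 2: insertion.} Let $(\alpha',\hat\alpha')$ be a copy of $(\alpha,\hat\alpha)$ with the same value of $\Sigma$, the two pairs being conditionally independent given $\Sigma$. The variable $D:=a\,(h(\alpha')-h(\alpha))$ is symmetric and, by assumption, not a.s.\ zero. Hence $\Pb(D>0)>0$. Take $\gamma,\hat\gamma$ independent of both pairs.

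By \eqref{eq:sigma}, the pairs $(\alpha\circ\gamma,\hat\alpha)$ and $(\alpha'\circ\gamma,\hat\alpha')$ have the same $\Sigma$. Apply the left part of \eqref{eq:key} to the first of them and the right part to the second. On $\{D>0\}$ this gives $D\in B(\alpha'\circ\gamma)$. Likewise $(\alpha',\hat\alpha'\circ\hat\gamma)$ and $(\alpha,\hat\alpha\circ\hat\gamma)$ have the same $\Sigma$, and the same argument gives $D\in\hat B(\hat\alpha\circ\hat\gamma)$ on $\{D>0\}$. By Lemma~\ref{lem:K}(c), a.s.,
\[
D\in B(\gamma)\ \mbox{ on }\{0<D<a\,h(\gamma)\},\qquad D\in\hat B(\hat\gamma)\ \mbox{ on }\{0<D<h(\hat\gamma)\}.
\]
As $D$ is independent of $(\gamma,\hat\gamma)$, Fubini's theorem provides a deterministic $d>0$ such that, a.s.,
\begin{equation}\label{eq:d}
d\in B(\alpha)\ \mbox{ on }\{d<a\,h(\alpha)\},\qquad d\in\hat B(\hat\alpha)\ \mbox{ on }\{d<h(\hat\alpha)\}.
\end{equation}

\smallskip

\emph{Step 3: the jumps.} By Lemma~\ref{lem:K}(b), the first half of \eqref{eq:d} is \eqref{eq:nogap}. The second half says that the maximum of $\hat X$ minus $d$, whenever it is positive, lies in the closed range of the running maximum of $\hat X$. By Lemma~\ref{lem:K}(a), this implies \eqref{eq:nogap} for the L\'evy process $-X$, with $a$ replaced by $1$. The set $E$ is the same for $X$ and $-X$, so we may apply Lemma~\ref{lem:gap} to both. If $E=\RR$, then $X$ has no jumps and is a Brownian motion with drift. If $E=b\ZZ$, then $X$ is a nearest-neighbour walk.

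\smallskip

\emph{Step 4: the value of $c$.} Suppose that $a\ne1$. For the nearest-neighbour walk, $R$ jumps by $ab$ at record times and by $\pm b$ at the other jump times. Thus $M(T)/b$ is the number of jumps of $R$ of size $ab$, contradicting \eqref{eq:notpath}.

Let now $X$ be a Brownian motion with drift and variance parameter $\sigma^2>0$. By a theorem of L\'evy \cite[Prop.\ XII.2.9]{ry}, the number of constancy intervals of $M$ in $[0,T]$ that are longer than $\varepsilon$, multiplied by $\sigma\sqrt{\pi\varepsilon/2}$, tends a.s.\ to $M(T)$ as $\varepsilon\downarrow0$. The drift plays no role here, by the Cameron--Martin theorem. The same statement holds for $\hat X$, with limit $W(T)$. Now $J=aM$ on $[0,G]$, while on $[G,T]$ the function $R(T)-J$ is the running maximum of $\hat X$ read backwards. Counting the constancy intervals of $J$ therefore shows that $M(T)+W(T)$ is a function of $R_{[0,T]}$. So is $aM(T)+W(T)$, and since $a\neq1$ this again contradicts \eqref{eq:notpath}.
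\hfill$\Box$

\section{The case in which no information is lost}
\label{sec:noloss}
In this section we translate the complementary case into a condition on the one-dimensional distributions of $X$, and then prove Theorem~\ref{thm:main}.

\begin{Proposition}\label{prop:noloss}
Assume that $X$ is not monotone. Then $M(T)$ is a function of $\Sigma$ if and only if \eqref{eq:decode} holds for some Borel $g$. In that case $M(t)$ is a function of $R(t)$ for every $t\ge0$.
\end{Proposition}
{\it Proof.}
Let $\xi,\xi'$ be copies of $X_{[0,T]}$, independent of each other and of $(X,T)$. Denote their durations by $S,S'$ and their terminal values by $A,A'$.

First suppose that $M(T)=f(T,R(T))$ a.s. The path $\xi\circ X_{[0,T]}\circ\xi'$ is a copy of $X$ run for an independent Erlang time. Its law is absolutely continuous with respect to that of $X_{[0,T]}$, so it obeys the same identity. Fix $n\ge1$, and suppose that $\sup|\xi|\le n$, $\sup|\xi'|\le n$, $M(T)>2n$ and $W(T)>n$. Then the maximum of the concatenated path is $A+M(T)$ and its final drawdown is $W(T)-A'$, so that
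\[
A=f\big(S+S'+T,\ aA-A'+R(T)\big)-M(T).
\]
By \eqref{eq:supp} and independence, $\Pb(M(T)>2n,\,W(T)>n)>0$. By Fubini's theorem we can thus freeze a realization of $X_{[0,T]}$. This gives a Borel function $g_n$ with $A=g_n(S+S',aA-A')$ a.s.\ on $\{\sup|\xi|\le n,\ \sup|\xi'|\le n\}$. Letting $n\to\infty$ yields \eqref{eq:decode}.

Conversely, suppose that \eqref{eq:decode} holds. By Lemma~\ref{lem:ac}(a,c), the vectors
\[
\big(\zeta(\alpha)+S,\ h(\alpha)+A\big)\quad\mbox{and}\quad\big(\zeta(\hat\alpha)+S',\ A'-h(\hat\alpha)\big)
\]
are independent, and each is $\ll(T,X(T))$. Hence they satisfy \eqref{eq:decode}, which by \eqref{eq:sigma} reads
\[
M(T)+A=g\big(T+S+S',\ R(T)+aA-A'\big).
\]
Freezing $(S,S',A,A')$ shows that $M(T)$ is a function of $\Sigma$.

It remains to pass to a fixed $t>0$. We have $M(s)=f(s,R(s))$ a.s.\ for Lebesgue-almost all $s$, and we choose $\varepsilon_n\downarrow0$ such that this holds for each $s=t+\varepsilon_n$. Let $X'$ be an independent copy of $X$. Applying the identity to $X_{[0,t]}\circ X'_{[0,\varepsilon_n]}$ and to $X'_{[0,\varepsilon_n]}\circ X_{[0,t]}$ gives, a.s.,
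\begin{align}
M(t)&=\lim_{n\to\infty} f\big(t+\varepsilon_n,\,R(t)-X'(\varepsilon_n)\big)&&\mbox{on }\{W(t)>0\},\label{eq:append}\\
M(t)&=\lim_{n\to\infty} f\big(t+\varepsilon_n,\,R(t)+aX'(\varepsilon_n)\big)&&\mbox{on }\{M(t)>0\}.\nonumber
\end{align}
If $X$ is compound Poisson, then $X'$ vanishes near $0$, and \eqref{eq:append} holds without the restriction. Otherwise $0$ is regular for $(-\infty,0)$ or for $(0,\infty)$, so one of the two events has probability one. In either case we conclude by freezing $X'$.
\hfill$\Box$

\bigskip

{\it Proof of Theorem~\ref{thm:main}.}
Suppose that $R$ is Markov and $X$ is not monotone. If $M(T)$ is not a function of $\Sigma$, then Proposition~\ref{prop:loss} gives (ii). If it is, then Proposition~\ref{prop:noloss} gives (iii).

We turn to sufficiency. In case (i), either $M=X$ and $R=aX$, or $M=0$ and $R=-X$. If (iii) holds and $X$ is not monotone, then Proposition~\ref{prop:noloss} shows that $R(t)$ and $(M(t),X(t))$ are functions of each other for every $t$. So $R$ inherits the Markov property of $(M,X)$.

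In case (ii), Brownian motion is covered by Theorem~\ref{thm:pitman}. For the walk we recall the argument of \cite{pitman}. Take $b=1$, and let the jump chain move up and down with probabilities $p,q>0$. Fix a sequence $0=r_0,\dots,r_n$ of nonnegative integers with increments $\pm1$. The trajectories that $2M-X$ maps to it are
\[
k\mapsto 2\min(m,r_k,\dots,r_n)-r_k,\qquad m=0,\dots,r_n.
\]
Their total probability is $(pq)^{n/2}\sum_{m=0}^{r_n}(p/q)^{m-r_n/2}$, which is $(pq)^{n/2}$ times a function of $r_n$. So the jump chain of $R$ is a time-homogeneous Markov chain. Since it is run by an independent Poisson clock, $R$ is Markov.
\hfill$\Box$

\section{Special cases}
\label{sec:special}
We now make Theorem~\ref{thm:main} explicit. Subsection~\ref{sec:regular} rules out case (iii) under mild conditions, Subsection~\ref{sec:exotic} shows that this case is not empty, and Subsection~\ref{sec:rw} deals with discrete time.

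\subsection{Spread-out laws and atoms}
\label{sec:regular}

\begin{Corollary}\label{cor:regular}
Assume that $X$ is not monotone.
\begin{enumerate}
\item[\rm(a)] Suppose that the law of $X(t_0)$ has a nonzero absolutely continuous component for some $t_0>0$. Then $cM-X$ is Markov if and only if $c=2$ and $X$ is a Brownian motion with drift.
\item[\rm(b)] Suppose that $\Pi$ has an atom and that $c$ is rational. Then $cM-X$ is Markov if and only if $c=2$ and $X$ is a nearest-neighbour walk.
\end{enumerate}
\end{Corollary}
{\it Proof.}
We only have to exclude \eqref{eq:decode}. If it holds, then $X(s)$ is a function of $aX(s)-X'(s')$ for Lebesgue-almost all $(s,s')$.

(a) Choose such $s,s'\ge t_0$. The vector $(X(s),aX(s)-X'(s'))$ is an invertible linear image of $(X(s),X'(s'))$, so its law has a nonzero absolutely continuous component in the plane. It cannot be carried by the graph of a Borel function.

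(b) Write $X=yN+Y$, where $y$ is the location of the atom, $N$ is a Poisson process, and $Y$ is independent of $N$. Decompose $X'$ likewise. Freezing $Y(s)$ and $Y'(s')$, we find $s,s'>0$ for which $N(s)$ is a function of $aN(s)-N'(s')$. Let $a=i/j$ with integers $i$ and $j\ge1$. The values $(|i|,|i|)$ and $(|i|+j,|i|+i)$ of $(N(s),N'(s'))$ both have positive probability and give the same $aN(s)-N'(s')$, a contradiction.
\hfill$\Box$

\begin{Remark}\rm
The hypothesis of (a) holds if $X$ has a Gaussian part, or if $\Pi$ has a nonzero absolutely continuous part. It thus covers all jump diffusions and all non-monotone stable and tempered stable processes. For $c=2$, parts (a) and (b) together show that a non-monotone process in case (iii) has no Gaussian part and a singular continuous L\'evy measure. \hfill$\Diamond$
\end{Remark}

\subsection{Exceptional processes}
\label{sec:exotic}
If $c$ is irrational, then every integer-valued compound Poisson process satisfies \eqref{eq:decode}, because $(m,n)\mapsto am-n$ is injective on $\ZZ^2$.

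For $c=2$, take a Cantor set $C\subset(0,\infty)$ that is linearly independent over the rationals; such sets exist \cite[Ch.\ 5]{rudin}. Split it into two disjoint Cantor sets $C_+$ and $C_-$. Let $X$ be a compound Poisson process whose jump distribution has no atoms, is carried by $C_+\cup(-C_-)$, and charges both parts. Almost surely, the jumps of $X$ and $X'$ all have different absolute values. Hence
\[
X(T)-X'(T')=\sum_{k=1}^n\epsilon_k\,y_k,\qquad y_1<\dots<y_n\mbox{ in }C,\quad\epsilon_k\in\{-1,1\}.
\]
By linear independence, the sum determines $n$ and all the $(\epsilon_k,y_k)$. It does so in a Borel way, since an injective Borel map between standard Borel spaces has a Borel inverse. The $k$-th term comes from $X$ precisely when $\epsilon_ky_k\in C_+\cup(-C_-)$. Thus \eqref{eq:decode} holds, and $2M-X$ is Markov, although $X$ is neither monotone nor one of the processes in (ii).

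\subsection{Random walks}
\label{sec:rw}

\begin{Corollary}\label{cor:rw}
Let $(S_n)$ be a real random walk with $S_0=0$, let $(S'_n)$ be an independent copy, and put $R_n:=c\max_{k\le n}S_k-S_n$. Then $(R_n)$ is a time-homogeneous Markov chain if and only if at least one of the following holds:
\begin{enumerate}
\item[\rm(i)] the steps are a.s.\ nonnegative or a.s.\ nonpositive;
\item[\rm(ii)] $c=2$ and the steps lie in $\{-b,0,b\}$ for some $b>0$;
\item[\rm(iii)] there is a Borel function $g$ with $S_m=g(aS_m-S'_n)$ a.s., for all $m,n\ge0$.
\end{enumerate}
\end{Corollary}
{\it Proof.}
Let $N$ be an independent Poisson process and put $X(t):=S_{N(t)}$, so that $R(t)=R_{N(t)}$. If $(R_n)$ is a time-homogeneous Markov chain, then $R$ is Markov and Theorem~\ref{thm:main} applies. Its first two cases give (i) and (ii). In its third case we freeze $(T,T')$ in \eqref{eq:decode}. The two Poisson counts then take every pair of values $(m,n)$ with positive probability, which gives (iii).

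Conversely, (i) is trivial. Case (ii) follows from the end of Section~\ref{sec:noloss}, since zero steps only add a constant holding probability. Under (iii), let $m\le n$ be a time at which the maximum is attained. Then $R_n=aS_m-(S_n-S_m)$, so that $\max_{k\le n}S_k=g(R_n)$ a.s. Hence $R_n$ determines the state of the time-homogeneous chain $(\max_{k\le n}S_k,S_n)$ through a map that does not depend on $n$.
\hfill$\Box$

\section{Concluding remarks}
\label{sec:concl}
We finish with three problems that our results do not settle.
\begin{itemize}
\item[$\circ$]
Condition \eqref{eq:decode} is exact, but it is stated in terms of the distributions of $X(t)$. We have translated it into a statement about the {\it characteristic triplet} only in the situations of Section~\ref{sec:special}. For $c=2$, it remains to describe the singular continuous L\'evy measures that satisfy it.

\item[$\circ$]
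Theorem~\ref{thm:main} allows {\it time-dependent transition probabilities}, whereas Corollary~\ref{cor:rw} does not. The reason is that running an inhomogeneous chain with a Poisson clock may destroy the Markov property. A direct treatment of random walks, with geometric in place of exponential horizons, would be the natural way to remove this restriction.

\item[$\circ$]
The {\it exponential analogue} of $2M-X$ is $\int_0^t\ee^{2X(s)-X(t)}\,\dd s$, which is Markov when $X$ is a Brownian motion with drift \cite{my}. Our argument rests on the fact that the maximum is confined to the future minima of $R$, and this constraint has no counterpart there. A converse for L\'evy processes would therefore require a different proof.
\end{itemize}

\end{document}
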